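\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black}

\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Partitions and spanning subdivisions of tough graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Folz, and Shan recently proved Chv\'atal's conjecture that constant toughness forces a Hamiltonian cycle. We show that constant toughness forces a spanning subdivision of every fixed graph. The branch vertices and the lengths of the paths can be prescribed, provided that all cycles, and all paths between prescribed vertices, are longer than a constant multiple of the independence number. The main step is a Gy\H{o}ri--Lov\'asz theorem for toughness: every sufficiently tough graph can be partitioned into tough graphs that have prescribed linear orders and contain prescribed vertices.

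\medskip
\noindent\textbf{Keywords:} toughness; Hamiltonian cycle; spanning subdivision; vertex partition.

\noindent\textbf{AMS Subject Classification (2020):} 05C45, 05C42, 05C70.
\end{abstract}

\section{Introduction}

Write $c(G)$ for the number of components of a graph $G$ and $\alpha(G)$ for its independence number. Following Chv\'atal~\cite{Chvatal}, we call $G$ \emph{$t$-tough} if
\[
|S|\ge t\,c(G-S)\qquad\text{whenever } S\subseteq V(G)\text{ and }c(G-S)\ge2.
\]
A \emph{subdivision} of a graph is obtained by replacing its edges with internally disjoint paths. We call these paths \emph{threads} and the original vertices \emph{branch vertices}. Thus a Hamiltonian cycle is a spanning subdivision of a triangle.

Chv\'atal conjectured in 1973 that some constant toughness forces a Hamiltonian cycle. Bauer, Broersma, and Veldman~\cite{BBV} showed that no constant below $9/4$ suffices. For the earlier history we refer to the survey~\cite{BBS}.

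Much of the progress came from forbidding an induced subgraph. For $(P_4\cup P_1)$-free graphs, Shan~\cite{Shan} proved the conjecture with the constant 23, and Lu, Wu, and Zhou~\cite{LWZ} lowered it to 7. According to~\cite{CFL}, Chen~\cite{Chen} has since reached the value 1 conjectured by Nikoghosyan~\cite{Nik}. Very recently, Chen, Folz, and Shan~\cite{CFS} proved Chv\'atal's conjecture for all graphs. Building on their construction, Liu, Yang, and Zeng~\cite{LYZ} showed that a Hamiltonian path can be shortened by one vertex, keeping its ends, whenever the order is a large multiple of the independence number.

The natural next question is which other spanning subgraphs are forced by constant toughness. Under degree conditions, the classical targets include 2-factors with prescribed cycle lengths~\cite{ElZahar} and partitions into paths with prescribed orders and initial vertices~\cite{EO}. A single Hamiltonian cycle yields neither. One would like to divide the graph into several tough graphs and apply the Hamiltonicity theorem to each.

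For connectivity, two partition theorems of this kind are well known. Gy\H{o}ri~\cite{Gyori} and Lov\'asz~\cite{Lovasz} partition a $k$-connected graph into $k$ connected graphs of prescribed orders, each containing a prescribed vertex. Thomassen~\cite{Thomassen} and Hajnal~\cite{Hajnal} obtain highly connected parts, without control of their orders. For toughness, Christoph, Hunter, and Sudakov~\cite{CHS} use sampling and disjoint tough subgraphs to build almost spanning cycles. Independent sampling cannot succeed at constant toughness, because in a large graph of bounded degree some sampled vertex loses all its neighbors.

We prove a partition theorem in which the toughness does not depend on the order. We first certify toughness by bases of suitable matroids (Lemma~\ref{lem:frame}). Bases of several such matroids can be chosen on disjoint vertex sets, so one certificate can be removed while another survives (Lemma~\ref{lem:removal}). This allows us to split off a thin, tough, dominating set, any subset of which can be deleted without destroying toughness (Lemma~\ref{lem:thin}). These sets are the nuclei of the parts.

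The following theorem is our main result.

\begin{theorem}\label{thm:main}
For every positive integer $k$ there is a constant $t$ with the following property. Let $G$ be a $t$-tough graph on $n$ vertices. Let $H$ be an $n$-vertex subdivision of a graph with at most $k$ vertices and at most $k$ edges, and let $R$ be a set of branch vertices of $H$. Suppose that every cycle of $H$, and every path of $H$ between two distinct vertices of $R$, has length greater than $10^{114}k\,\alpha(G)$. Then every injection $R\to V(G)$ extends to an isomorphism from $H$ onto a spanning subgraph of $G$.
\end{theorem}

A non-complete $t$-tough graph has $\alpha(G)\le n/(t+1)$. Hence, for large $t$, the length condition admits any fixed positive fraction of $n$. We record some special cases.

\begin{corollary}\label{cor:main}
For every positive integer $k$ there is a constant $t$ such that every $t$-tough graph $G$ on $n\ge3$ vertices has the following properties.
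\begin{enumerate}[label=\textup{(\arabic*)}]
\item For all distinct vertices $x_1,\ldots,x_k$ and all positive integers $n_1,\ldots,n_k$ with sum $n$, the graph $G$ can be partitioned into paths $P_1,\ldots,P_k$ such that $P_i$ starts at $x_i$ and has order $n_i$.
\item $G$ contains every $n$-vertex tree with at most $k$ leaves.
\item For all integers $n_1,\ldots,n_m\ge\max\{3,n/k\}$ with sum $n$, the graph $G$ has a 2-factor whose cycles have lengths $n_1,\ldots,n_m$.
\item Any $k$ disjoint pairs of vertices are joined by disjoint paths covering $V(G)$, and any $k$ vertices lie on a Hamiltonian cycle in any prescribed cyclic order.
\end{enumerate}
\end{corollary}

We deduce Theorem~\ref{thm:main} from the results of~\cite{CFS,LYZ}, Lemma~\ref{lem:thin}, and the following partition theorem. The last two do not depend on any Hamiltonicity theorem.

\begin{theorem}\label{thm:partition}
For all positive integers $k$ and $t$ there is a constant $T$ with the following property. Let $G$ be a $T$-tough graph on $n$ vertices, and let $n_1,\ldots,n_m\ge n/k$ be integers with sum $n$. Let $Q_1,\ldots,Q_m$ be disjoint vertex sets with $|Q_i|\le n_i$ and $\sum_i|Q_i|\le k$. Then $V(G)$ has a partition $V_1,\ldots,V_m$ such that, for every $i$,
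\[
|V_i|=n_i,\qquad Q_i\subseteq V_i,\qquad G[V_i]\text{ is }t\text{-tough}.
\]
\end{theorem}

Two ingredients have antecedents. The device of leading leftover vertices into cores through private neighbors occurs in the construction of Chen, Folz, and Shan, as described in~\cite[Section~3]{LYZ}. A topological Hall theorem was applied to toughness by Kabela and Kaiser~\cite{KK} in their work on chordal graphs.

Section~2 collects the quoted results and some elementary lemmas. In Section~3 we develop the certificate and split off a thin tough set. The theorems and the corollary are proved in Section~4.

\section{Preliminaries}

Graphs are finite and simple, apart from the auxiliary multigraphs in Lemma~\ref{lem:frame}. The order of a path is its number of vertices, and its length is its number of edges. We write $d_G(v,X)=|N_G(v)\cap X|$ and $[p,q]=\{i\in\mathbb Z:p\le i\le q\}$. Put
\[
t_0=10^{52},\qquad c_0=10^{114}.
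\]

We quote the theorem of Chen, Folz, and Shan in the form given by the case $m=0$ of~\cite[Lemma~3.1]{LYZ}.

\begin{lemma}[Chen--Folz--Shan~\cite{CFS}]\label{lem:CFS}
Every edge of a $t_0$-tough graph on at least three vertices lies on a Hamiltonian cycle.
\end{lemma}

\begin{lemma}[{Liu--Yang--Zeng~\cite[Theorem~1.2]{LYZ}}]\label{lem:LYZ}
Suppose that a graph $J$ has a Hamiltonian $(x,y)$-path. Then $J-v$ has a Hamiltonian $(x,y)$-path for all but at most $48\cdot10^{112}\alpha(J)+1$ vertices $v\notin\{x,y\}$.
\end{lemma}

These two results are used only through the following consequence.

\begin{lemma}\label{lem:paths}
Let $x,y$ be distinct vertices of a $t_0$-tough graph $J$ on at least three vertices. Then $J$ has a Hamiltonian $(x,y)$-path. It also has an $(x,y)$-path of every order $p$ with $c_0\alpha(J)\le p\le|V(J)|$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:CFS} to the edge $xy$ of the $t_0$-tough graph $J+xy$. As long as the current path has more than $c_0\alpha(J)$ vertices, apply Lemma~\ref{lem:LYZ} to the graph induced by its vertices.
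\end{proof}

\begin{lemma}[Enomoto--Jackson--Katerinis--Saito~\cite{EJKS}]\label{lem:factor}
Let $d$ be a positive even integer. Every $d$-tough graph on at least $d+1$ vertices has a $d$-regular spanning subgraph.
\end{lemma}

The next lemma is the theorem of Aharoni and Berger~\cite{AB} on the intersection of a matroid and a complex, applied to an independence complex. The connectivity of that complex is bounded by half the total domination number, as in Meshulam~\cite{Meshulam}. A set $D$ \emph{dominates} $X$ if every element of $X$ belongs to $D$ or has a neighbor in $D$.

\begin{lemma}[Aharoni--Berger~\cite{AB}, Meshulam~\cite{Meshulam}]\label{lem:AB}
Let $M$ be a matroid with finite ground set $E$ and rank function $r$, and let $\Gamma$ be a graph on $E$. Suppose that
\[
|D|\ge2\bigl(r(E)-r(E\setminus X)\bigr)
\]
whenever $D\subseteq X\subseteq E$ and $D$ dominates $X$ in $\Gamma$. Then some basis of $M$ is an independent set of $\Gamma$.
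\end{lemma}

We say that the vertices of a set $X$ have \emph{$q$ private neighbors} if there are pairwise disjoint sets $L_x\subseteq N(x)$, $x\in X$, each of size $q$. We call these sets \emph{lists}. Lists may meet $X$ unless we state otherwise.

\begin{fact}\label{fact:lists}
Let $(L_x)_{x\in X}$ be a finite family of finite sets.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If every element lies in at most $r$ of the sets, then there are pairwise disjoint sets $L'_x\subseteq L_x$ with $|L'_x|=\floor{|L_x|/r}$.
\item If the sets are nonempty and pairwise disjoint, then we can discard one element from each so that the digraph with arcs $x\to y$, $y\in L_x$, becomes acyclic.
\end{enumerate}
\end{fact}

\begin{proof}
Part~(1) follows from Hall's theorem. In~(2), all indegrees are at most one, so the directed cycles are pairwise vertex-disjoint. Discard the arcs on these cycles, and discard an arbitrary element from each set not yet affected.
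\end{proof}

It is convenient to work with a variant of toughness. For $t\ge1$, a graph $J$ is \emph{$t$-solid} if $|V(J)|\ge t$ and
\[
c(J-S)\le1+\frac{|S|}{t}\qquad\text{for every }S\subseteq V(J).
\]
A vertex set is $t$-solid if it induces a $t$-solid graph. Solid graphs are connected.

\begin{fact}\label{fact:solid}
Let $t\ge1$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Every non-complete $t$-tough graph is $t$-solid, and every $2t$-solid graph is $t$-tough.
\item If $t\ge2$ and $J$ is $t$-solid, then $\delta(J)\ge t-1$, and $|N_J(I)|\ge t|I|/2$ for every independent set $I$.
\item If $J$ is $2t$-solid and $|Q|\le t$, then $J-Q$ is $t$-solid.
\end{enumerate}
\end{fact}

\begin{proof}
Part~(1) is immediate from the definitions. For~(2), the neighborhood of a vertex either contains all other vertices or separates the graph, so $\delta(J)\ge t-1\ge t/2$. If $|I|\ge2$, then deleting $N_J(I)$ leaves at least $|I|$ components, and hence $|N_J(I)|\ge t(|I|-1)\ge t|I|/2$. For~(3), if $J-Q-S$ has $p\ge2$ components, then $|S|\ge2t(p-1)-t\ge t(p-1)$.
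\end{proof}

A set with no solid subset is small and has many private neighbors.

\begin{lemma}\label{lem:leftover}
Let $T\ge2$, let $J$ be $T$-solid, and suppose that $U\subseteq V(J)$ contains no $b$-solid set. Then $|U|\le4b|V(J)|/T$, and the vertices of $U$ have $\floor{T/(4b)}$ private neighbors in $J$.
\end{lemma}

\begin{proof}
We show by induction that
\[
|X|\le2b\,\alpha(J[X])-b
\]
for every nonempty $X\subseteq U$. This is clear if $|X|\le b$. Otherwise, since $X$ is not $b$-solid, there is a set $S\subseteq X$ such that $J[X]-S$ has components $J_1,\ldots,J_p$ with $|S|<b(p-1)$. Then $p\ge2$, and induction gives
\[
|X|\le b(p-1)+\sum_{i=1}^p\bigl(2b\,\alpha(J_i)-b\bigr)\le2b\,\alpha(J[X])-b.
\]
Thus every $X\subseteq U$ contains an independent set of size at least $|X|/(2b)$. By Fact~\ref{fact:solid}(2), at least $T|X|/(4b)$ vertices have a neighbor in $X$. Taking $X=U$ gives the first assertion, and Hall's theorem gives the second.
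\end{proof}

The last lemma of this section enlarges a solid set.

\begin{lemma}\label{lem:attach}
Let $s\ge r+2$, and let $P_0,P_1,\ldots,P_m$ partition $V(J)$. Suppose that $P_0$ is $s$-solid and that each other $P_i$ is $s$-solid or a single vertex. For $i\in[1,m]$, let $E_i$ be a set of $s$ edges from $P_i$ to $P_0\cup\cdots\cup P_{i-1}$, which is a matching unless $|P_i|=1$. Call their ends outside $P_i$ the \emph{heads} of $E_i$. If every vertex is a head of at most $r$ of the sets $E_i$, then $J$ is $s/(r+2)$-solid.
\end{lemma}

\begin{proof}
Let $S\subseteq V(J)$, and assign each component of $J-S$ to the first set $P_i$ that it meets. The number of components assigned to $P_i$ is at most
\[
c(J[P_i]-S)\le1+\frac{|S\cap P_i|}{s}.
\]
For $i\ge1$, the term $1$ can be omitted from this bound if $P_i\subseteq S$. It can also be omitted if an edge of $E_i$ avoids $S$, since one component of $J[P_i]-S$ is then joined to an earlier set. For every remaining $i\ge1$, the set $S$ contains at least $s$ ends of edges of $E_i$. A vertex is such an end for at most $r+1$ indices, so at most $(r+1)|S|/s$ indices remain. Summing gives $c(J-S)\le1+(r+2)|S|/s$.
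\end{proof}

\section{Structural lemmas}

\subsection{Robust demands}

A \emph{demand} on a vertex set $V$ is a finite matroid in which every element is given a \emph{support}, consisting of one or two vertices of $V$. A \emph{solution} is a basis whose elements have pairwise disjoint supports. The support of a solution is the union of these supports. The demand is \emph{$\rho$-robust} if, for every $S\subseteq V$, deleting all elements whose supports meet $S$ lowers the rank by at most $|S|/\rho$.

We use three constructions.
\begin{enumerate}[label=\textup{(D\arabic*)}]
\item\label{D:sum} If $\cD_i$ is $\rho_i$-robust for each $i$, then the direct sum of the demands $\cD_i$ is $(\sum_i1/\rho_i)^{-1}$-robust. A solution of the sum consists of solutions of the summands with pairwise disjoint supports.

\item\label{D:lists} Given pairwise disjoint lists of size $q\rho$, there is a $\rho$-robust demand, with one-vertex supports, whose solutions select $q$ vertices from each list. Indeed, the partition matroid that selects one vertex from each list is $q\rho$-robust, and we take the sum of $q$ copies.

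\item\label{D:restrict} Suppose that $\cD$ has $q$ solutions with pairwise disjoint supports. Then the restriction of $\cD$ to their union is $q$-robust, because a set $S$ meets the supports of at most $|S|/q$ elements of one of these solutions. Every solution of the restriction is a solution of $\cD$.
\end{enumerate}

Let $F$ be a graph on $V$. A solution is \emph{$F$-scattered} if the supports of any two of its elements are at distance at least three in $F$. If $Y$ is the support of such a solution, then
\begin{equation}\label{eq:scattered}
d_F(v,Y)\le2\qquad\text{for every }v\in V.
\end{equation}

\begin{lemma}\label{lem:select}
Let $F$ be a graph on $V$ with maximum degree at most $d$. Every $4(d^2+1)$-robust demand on $V$ has an $F$-scattered solution. In particular, every $4$-robust demand has a solution.
\end{lemma}

\begin{proof}
Let $E$ be the ground set and $r$ the rank function. Join two elements in $\Gamma$ if their supports are at distance at most two in $F$. Suppose that $D$ dominates $X$ in $\Gamma$, and let $S$ consist of the vertices within distance two of the support of an element of $D$. Then $|S|\le2(d^2+1)|D|$, and $S$ meets the support of every element of $X$. Therefore
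\[
r(E)-r(E\setminus X)\le\frac{|S|}{4(d^2+1)}\le\frac{|D|}{2},
\]
and Lemma~\ref{lem:AB} applies. For the last assertion, take $F$ to be edgeless.
\end{proof}

\subsection{A certificate for solidity}

A \emph{$(b,s)$-frame} in a graph $J$ consists of a family $\cC$ of disjoint $b$-solid sets, called \emph{cores}, and neighbors $\sigma_1(v),\ldots,\sigma_s(v)$ of every vertex $v$ outside the cores, called its \emph{successors}. We require that, for each $j$, iterating $\sigma_j$ always leads into a core.

A set $A\subseteq V(J)$ is \emph{admissible} for the frame if
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item $A$ contains all cores and all successors of its own vertices;
\item every vertex equals $\sigma_j(v)$ for at most three pairs $(v,j)$ with $v\in A$.
\end{enumerate}

\begin{lemma}\label{lem:frame}
Let $b\ge s\ge21$, and let $J$ be a $b$-solid graph with a $(b,s)$-frame. There is a $b/(2s)$-robust demand on $V(J)$ such that every admissible set containing the support of a solution is $s/21$-solid.
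\end{lemma}

\begin{proof}
For $j\in[1,s]$, let $\pi_j(v)$ be the core reached from $v$ by iterating $\sigma_j$. If $v$ lies in a core, then $\pi_j(v)$ is that core. Form a multigraph on $\cC$ with one edge $\pi_j(x)\pi_j(y)$ for each $xy\in E(J)$, and give this edge the support $\{x,y\}$. The multigraph is connected because $J$ is. Let $\cD_j$ be the demand given by its graphic matroid.

Suppose that deleting the edges whose supports meet $S$ leaves $p$ components. Their preimages under $\pi_j$ partition $V(J)$ into $p$ sets, and no edge of $J-S$ joins two of them. Each contains a core, so at most $|S|/b$ of them are contained in $S$. Consequently,
\[
p\le\frac{|S|}{b}+c(J-S)\le1+\frac{2|S|}{b}.
\]
The rank has dropped by $p-1$, so $\cD_j$ is $b/2$-robust. By~\ref{D:sum}, the sum of $\cD_1,\ldots,\cD_s$ is $b/(2s)$-robust.

A solution of this sum consists of vertex-disjoint matchings $M_1,\ldots,M_s$ of $J$, where $M_j$ corresponds to a spanning tree of the $j$th multigraph. Let $A$ be an admissible set containing all their ends, and let $A^\circ$ be the set of vertices of $A$ outside the cores. Define a spanning subgraph $J_j$ of $J[A]$ by taking all edges inside cores and the following \emph{extra edges}: the edges of $M_j$, and the edges $v\sigma_j(v)$ with $v\in A^\circ$. By (A1), every $v\in A$ is joined to $\pi_j(v)$ in $J_j$. Hence $J_j$ is connected.

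Put
\[
I_j=V(M_j)\cup\sigma_j(A^\circ).
\]
By (A2), every vertex lies in at most four of the sets $I_j$ and is incident with at most five extra edges of $J_j$. A vertex of $A^\circ\setminus I_j$ has degree one in $J_j$, and a core vertex outside $I_j$ is incident with no extra edge.

Now let $S\subseteq A$, and choose $j$ with $|S\cap I_j|\le4|S|/s$. Delete from $J_j$ the extra edges incident with $S\cap I_j$. This leaves at most $1+20|S|/s$ components. Every vertex of $S\cap A^\circ$ now has degree at most one, so deleting these vertices does not increase the number of components. For each core $C$, the vertices of $S\cap C$ now have neighbors only in $C$, so deleting them increases the number of components by at most $|S\cap C|/b$. Thus
\[
c(J[A]-S)\le c(J_j-S)\le1+\frac{20|S|}{s}+\frac{|S|}{b}\le1+\frac{21|S|}{s}.
\]
Finally, $|A|\ge b$ because $A$ contains a core.
\end{proof}

\subsection{Removable sets}

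Suppose that the vertices of $Z$ have many private neighbors outside $Z$. The next lemma shows that, once two robust demands have been met, any unused vertices of $Z$ may be deleted.

\begin{lemma}\label{lem:protect}
For all positive integers $t$ and $\rho$ there is a constant $T$ with the following property. Let $J$ be $T$-solid, and suppose that the vertices of $Z\subseteq V(J)$ have $44t$ private neighbors outside $Z$. Then there is a $\rho$-robust demand $\cD_1$, and for each solution of $\cD_1$ there is a $\rho$-robust demand $\cD_2$, such that the following holds. If $R_1$ is the support of that solution and $R_2$ is the support of any solution of $\cD_2$, then
\[
J-Y\text{ is }t\text{-solid for every }Y\subseteq Z\setminus(R_1\cup R_2).
\]
\end{lemma}

\begin{proof}
Put
\[
s=21t,\qquad b=2s\rho,\qquad T=8b\rho(s+1).
\]
Take a maximal family $\cC$ of disjoint $b$-solid sets in $J-Z$, and let $U$ be the set of uncovered vertices of $J-Z$. By Lemma~\ref{lem:leftover}, the vertices of $U$ have $2\rho(s+1)$ private neighbors in $J$. Every vertex lies in at most two of the lists belonging to $U\cup Z$, and $44t\ge2(s+1)$. By Fact~\ref{fact:lists}(1), we can shrink all these lists to pairwise disjoint ones, of size $\rho(s+1)$ for vertices of $U$ and of size $s+1$ for vertices of $Z$.

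Let $\cD_1$ be the demand in~\ref{D:lists} that selects $s+1$ vertices from the list of each vertex of $U$. Given a solution, replace these lists by the selected vertices. All vertices of $U\cup Z$ now have lists of size $s+1$. Apply Fact~\ref{fact:lists}(2), and enumerate the remaining list of $v$ as $\sigma_1(v),\ldots,\sigma_s(v)$. By acyclicity, we obtain a $(b,s)$-frame with cores $\cC$. Let $\cD_2$ be the demand given by Lemma~\ref{lem:frame}.

Let $Y\subseteq Z\setminus(R_1\cup R_2)$. The cores avoid $Z$, and every successor lies in $R_1$ or outside $Z$. Since the lists are disjoint, $V(J)\setminus Y$ is admissible. It contains $R_2$ and is therefore $t$-solid.
\end{proof}

We next show that every sufficiently robust demand has a solution whose support can be deleted. It will be important that the solidity required in the lemma does not depend on $d$.

\begin{lemma}\label{lem:removal}
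For every positive integer $t$ there is an integer $g(t)\ge t$ with the following property. Let $F$ be a spanning subgraph of a graph $G$, with maximum degree at most $d$. Let $B\subseteq V(G)$ be a $g(t)$-solid set such that
\[
d_F(v,B)\ge88t+2\qquad\text{for every }v\in B.
\]
Then every $256(d^2+1)$-robust demand $\cD$ on $V(G)$ has an $F$-scattered solution, with support $Y$, such that $B\setminus Y$ is $t$-solid.
\end{lemma}

\begin{proof}
Let $g(t)$ be the constant of Lemma~\ref{lem:protect} for $t$ and $\rho=8$. By~\ref{D:sum} and Lemma~\ref{lem:select}, the sum of 64 copies of $\cD$ has an $F$-scattered solution. Let $Z^*$ be its support, and let $\cD'$ be the restriction of $\cD$ to the elements used. By~\ref{D:restrict}, $\cD'$ is 64-robust. Every solution of $\cD'$ is an $F$-scattered solution of $\cD$.

Put $Z=Z^*\cap B$. By~\eqref{eq:scattered}, each vertex of $Z$ has at least $88t$ neighbors in $F$ that lie in $B\setminus Z$, and each vertex is such a neighbor of at most two vertices of $Z$. By Fact~\ref{fact:lists}(1), the vertices of $Z$ have $44t$ private neighbors in $B\setminus Z$. Apply Lemma~\ref{lem:protect} to $G[B]$ and $Z$, obtaining an 8-robust demand $\cD_1$.

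The sum of $\cD_1$ and eight copies of $\cD'$ is 4-robust, so it has a solution. Let $R_1$ be the support of the part belonging to $\cD_1$, and let $\cD_2$ be the corresponding 8-robust demand. Restrict $\cD'$ to the union of the other eight parts. This gives an 8-robust demand $\cD''$ all of whose supports avoid $R_1$.

The sum of $\cD_2$ and $\cD''$ is again 4-robust. Take a solution, and let $R_2$ and $Y$ be the supports of its two parts. The second part is an $F$-scattered solution of $\cD$, and
\[
Y\cap B\subseteq Z\setminus(R_1\cup R_2).
\]
Hence $B\setminus Y$ is $t$-solid by Lemma~\ref{lem:protect}.
\end{proof}

\subsection{Splitting off a thin solid set}

We now remove a thin dominating set and then make it solid by two applications of Lemma~\ref{lem:removal}.

\begin{lemma}\label{lem:thin}
For every positive integer $t$ there are integers $d=d(t)$ and $f(t)\ge t$ with the following property. Let $G$ be an $f(t)$-solid graph on $n$ vertices, and let $Q\subseteq V(G)$ with $|Q|\le t$. Then there are a $d$-regular spanning subgraph $F$ of $G$ and a set $A\subseteq V(G)\setminus Q$ such that
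\begin{enumerate}[label=\textup{(\roman*)}]
\item $A$ is $t$-solid;
\item $G-X$ is $t$-solid for every $X\subseteq A$;
\item $t\le d_F(v,A)\le d/t$ for every $v\in V(G)$;
\item $n/d\le|A|\le n/t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $s=42t$, $t_2=g(3t)$, and $t_1=g(t_2)$. Let $\ell$ be an even integer that is sufficiently large in terms of $s$ and $t_1$, and put
\[
d=\ell^2,\qquad \rho=256(d^2+1),\qquad b=2s\rho.
\]
Finally, let $f(t)$ be sufficiently large in terms of all these constants. By Fact~\ref{fact:solid}(1) and Lemma~\ref{lem:factor}, $G$ has a $d$-regular spanning subgraph $F$.

\emph{Step 1: a removable dominating set.}
Put each vertex into a set $Z$ independently with probability $2/\ell$. For every $v$, the variable $d_F(v,Z)$ is binomial with mean $2\ell$. By the Chernoff bound, it lies outside $[\ell,3\ell]$ with probability at most $2e^{-\ell/6}$. This event is mutually independent of all but at most $d^2$ of the other such events. Since $\ell$ is large, the Lov\'asz local lemma~\cite{AS} gives a set $Z$ with
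\[
\ell\le d_F(v,Z)\le3\ell\qquad\text{for every }v\in V(G).
\]
By Fact~\ref{fact:lists}(1), the vertices of $Z$ have $\floor{(d-3\ell)/(3\ell)}\ge44t_1$ private neighbors outside $Z$.

Apply Lemma~\ref{lem:protect} with $t_1$ and $\rho$. Use Lemma~\ref{lem:select} to choose, in turn, $F$-scattered solutions of the two demands, with supports $R_1$ and $R_2$. Put $W=Z\setminus(R_1\cup R_2)$. Then $G-W$ is $t_1$-solid, and~\eqref{eq:scattered} gives
\begin{equation}\label{eq:W}
\ell-4\le d_F(v,W)\le3\ell\qquad\text{for every }v\in V(G).
\end{equation}

\emph{Step 2: a frame with cores in $W$.}
Take a maximal family $\cC$ of disjoint $b$-solid subsets of $W$, and let $U$ be the set of uncovered vertices of $W$. By Lemma~\ref{lem:leftover}, the vertices of $U$ have $\rho(s+1)$ private neighbors in $G$. Consider the $\rho$-robust demand in~\ref{D:lists} that selects $s+1$ vertices from each of these lists. Apply Lemma~\ref{lem:removal} to this demand with $B=V(G)\setminus W$. The degree hypothesis holds by~\eqref{eq:W}. We obtain an $F$-scattered solution, with support $Y_1$, such that $G-(W\cup Y_1)$ is $t_2$-solid.

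For $u\in U$, let $L_u$ be the set of $s+1$ selected neighbors of $u$. For $v\notin W$, choose a set $L_v\subseteq N_F(v)\cap W$ of size $s+1$. Any two vertices of $Y_1$ are at distance at least three in $F$. Hence the lists of the vertices in $Y_1\setminus W$ are pairwise disjoint and avoid $Y_1$. The lists of the vertices in $U$ partition $Y_1$. Thus the vertices of
\[
U^*=U\cup(Y_1\setminus W)
\]
have pairwise disjoint lists. Apply Fact~\ref{fact:lists}(2) to these lists, discard an arbitrary vertex from every other list, and enumerate what remains of $L_v$ as $\sigma_1(v),\ldots,\sigma_s(v)$.

Every successor lies in $W\cup Y_1$, which is the union of $U^*$ and the cores. There is no directed cycle within $U^*$, so iterating any $\sigma_j$ leads into a core. We have obtained a $(b,s)$-frame in $G$.

\emph{Step 3: joining the cores.}
Lemma~\ref{lem:frame}, applied to $G$ and this frame, gives a $\rho$-robust demand. Apply Lemma~\ref{lem:removal} to it with $B=V(G)\setminus(W\cup Y_1)$. The degree hypothesis follows from~\eqref{eq:scattered} and~\eqref{eq:W}. We obtain an $F$-scattered solution with support $Y_2$ such that $G-A'$ is $3t$-solid, where
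\[
A'=W\cup Y_1\cup Y_2.
\]
The set $A'$ contains all cores and all successors. Each vertex occurs at most once as a successor of a vertex of $U^*$. The other vertices of $A'$ outside the cores lie in $Y_2\setminus W$, and their successors are neighbors in $F$. By~\eqref{eq:scattered}, they account for at most two further occurrences. Hence $A'$ is admissible, and it is $2t$-solid by Lemma~\ref{lem:frame}. Moreover,
\begin{equation}\label{eq:A}
\ell-4\le d_F(v,A')\le3\ell+4\qquad\text{for every }v\in V(G).
\end{equation}

Put $A=A'\setminus Q$. Fact~\ref{fact:solid}(3) gives~(i). Since $\ell$ is large, \eqref{eq:A} gives~(iii). Summing~(iii) over all vertices gives~(iv), because $\sum_vd_F(v,A)=d|A|$.

By~\eqref{eq:A} and Fact~\ref{fact:lists}(1), the vertices of $A'$ have $3t$ private neighbors outside $A'$. For $X\subseteq A$, apply Lemma~\ref{lem:attach} with $r=1$, with $P_0=V(G)\setminus A'$, and with the vertices of $A'\setminus X$ as the other parts. It shows that $G-X$ is $t$-solid, which is~(ii).
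\end{proof}

\section{Proof of the main theorem}

We begin with the partition theorem.

\begin{proof}[Proof of Theorem~\ref{thm:partition}]
The assertion is trivial if $G$ is complete. We may therefore assume that $G$ is $T$-solid, and in particular that $n\ge T$. Note that $m\le k$. Put
\[
Q=Q_1\cup\cdots\cup Q_m,\qquad s=4t(k+5).
\]
With the functions of Lemma~\ref{lem:thin}, define $s_k=s$ and $s_{i-1}=f(s_i)$ for $i=k,\ldots,1$. Put
\[
D=\sum_{i=1}^k d(s_i),\qquad b=sD^2.
\]
We take $T$ sufficiently large in terms of $k$, $s_0$, and $b$.

For $i=1,\ldots,m$, apply Lemma~\ref{lem:thin} with parameter $s_i$ to the graph $G-(A_1\cup\cdots\cup A_{i-1})$ and the set $Q$, and call the resulting set $A_i$. The sets $A_1,\ldots,A_m$ are disjoint, avoid $Q$, are $s$-solid, and have size at most $n/(4k)$. Put $B=V(G)\setminus\bigcup_iA_i$, and let $F$ be the union of the $m$ regular subgraphs obtained. Then $F$ has maximum degree at most $D$, and
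\begin{equation}\label{eq:dominate}
d_F(v,A_i)\ge s\qquad\text{for all }v\in B\text{ and }i\in[1,m].
\end{equation}

We reserve some vertices for adjusting the orders. Put
\[
q=\floor{\frac{n}{4k(D^2+1)}}.
\]
Since $|B\setminus Q|\ge n/2$, we can greedily choose a set $X\subseteq B\setminus Q$ of $mq$ vertices at pairwise distance at least three in $F$. Partition $B\setminus(Q\cup X)$ arbitrarily into sets $B_1,\ldots,B_m$ with
\[
|B_i|=n_i-|A_i|-|Q_i|-q.
\]
These numbers have the correct sum. They are positive because each subtracted term is at most $n/(4k)$.

In each $B_i$, take a maximal family $\cC_i$ of disjoint $b$-solid sets. Let $U$ be the set of vertices of $\bigcup_iB_i$ left uncovered. Apply Lemma~\ref{lem:leftover} in $G$ to each $U\cap B_i$, and then apply Fact~\ref{fact:lists}(1) with $r=k$. We find that $|U|\le4bkn/T$ and that the vertices of $U$ have $ks+1$ private neighbors. By Fact~\ref{fact:lists}(2), we can reduce these lists to size $ks$ and order $U$ so that every vertex of $U$ in the list of $u$ precedes $u$.

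Let $X_0$ be the set of vertices of $X$ that lie in these lists. Since $T$ is large and $n\ge T$,
\begin{equation}\label{eq:slack}
|U|+|X_0|\le(ks+1)\frac{4bkn}{T}\le q.
\end{equation}

We now build the parts. First put $A_i$, $Q_i$, and the members of $\cC_i$ into $V_i$, and put $X_0$ into $V_1$. Next process $U$ in order. When $u$ is reached, all $ks$ vertices of its list have been placed. Put $u$ into a part containing at least $s$ of them. By~\eqref{eq:slack}, we now have $|V_i|\le n_i$ for every $i$. Finally, distribute $X\setminus X_0$ so that $|V_i|=n_i$ for every $i$.

It remains to apply Lemma~\ref{lem:attach} to $G[V_i]$, with $P_0=A_i$. By~\eqref{eq:dominate}, each member of $\cC_i$ has a matching in $F$ of size $b/D=sD$ into $A_i$. A vertex of $A_i$ lies in at most $D$ of these matchings. By Fact~\ref{fact:lists}(1), we can keep $s$ edges of each matching so that all heads are distinct. Each vertex of $Q_i\cup(X\cap V_i)$ is attached to $A_i$ by $s$ edges of $F$. The vertices of $U\cap V_i$ come last, in their order, and each is attached by $s$ edges to its list.

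A vertex is a head for at most one member of $\cC_i$, at most one vertex of $X$, at most one vertex of $U$, and at most $k$ vertices of $Q_i$. Lemma~\ref{lem:attach}, with $r=k+3$, shows that $G[V_i]$ is $4t$-solid. Hence it is $t$-tough.
\end{proof}

To embed a subdivision, we place its short threads one at a time in thin solid sets. Theorem~\ref{thm:partition} then divides the remaining vertices among the long threads.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first define integers $k_0<k_1<\cdots<k_{k+1}$, starting with $k_0=2k$. Given $k_j$, let $T_j\ge\max\{k,t_0\}$ be an integer for which Theorem~\ref{thm:partition} holds with parameters $2k_j$ and $t_0$. Put
\[
s_{j,k}=4T_j,\qquad s_{j,i-1}=f(s_{j,i})\quad(i=k,\ldots,1),
\]
and choose $k_{j+1}>k_j$ such that $k_{j+1}\ge2d(s_{j,i})$ for all $i\in[1,k]$. Let
\[
t=\max\{c_0k_{k+1},\,s_{0,0},\ldots,s_{k,0}\}.
\]

If $G$ is complete, there is nothing to prove. Otherwise $G$ is $t$-solid, $n\ge t$, and
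\begin{equation}\label{eq:alpha}
c_0\alpha(G)\le\frac{c_0n}{t+1}<\frac{n}{k_{k+1}}.
\end{equation}
Since $H$ has at most $k$ threads, there is an index $j\in[0,k]$ such that no thread has length at least $n/k_{j+1}$ and less than $n/k_j$. Call a thread \emph{short} if its length is less than $n/k_{j+1}$, and \emph{long} otherwise. The short threads have total length less than $n/2$. As there are at most $k$ branch vertices, some thread is long.

Call a thread \emph{tiny} if its length is at most $c_0\alpha(G)$. Tiny threads are short by~\eqref{eq:alpha}, and their total length is at most $c_0k\alpha(G)$. By the hypothesis on $H$, the branch vertices and the tiny threads therefore form a forest in which each component contains at most one vertex of $R$.

Root each component of this forest at a branch vertex, using its vertex of $R$ if it has one. Extend the given injection arbitrarily to an injection of all roots into $V(G)$. List the tiny threads outward from the roots, so that exactly one end of each has been embedded when it is reached. After them list the other short threads. Both ends of each of these will have been embedded when it is reached.

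We embed the short threads in this order. Let $G_i$ be the graph obtained from $G$ by deleting the images of the interiors of the first $i$ threads. We maintain that $G_i$ is $s_{j,i}$-solid and contains the images of all branch vertices embedded so far. This holds for $G_0=G$.

Suppose that the $i$th thread has length $p$, and let $Q$ be the current set of images of branch vertices. Apply Lemma~\ref{lem:thin} to $G_{i-1}$ and $Q$ with parameter $s_{j,i}$. We obtain a set $A$, disjoint from $Q$, such that $G[A]$ is $t_0$-tough, every vertex of $Q$ has at least two neighbors in $A$, and
\[
|A|\ge\frac{n}{2d(s_{j,i})}\ge\frac{n}{k_{j+1}}>p.
\]

If the thread is tiny, let $x$ be the image of its embedded end. By Lemma~\ref{lem:paths}, $G[A]$ has a Hamiltonian path starting at a neighbor of $x$. Use $x$ and the first $p$ vertices of this path as the image of the thread.

If the thread is not tiny, let $x$ and $y$ be the images of its ends, and choose distinct vertices $x',y'\in A$ adjacent to $x$ and $y$, respectively. Since
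\[
c_0\alpha(G[A])\le c_0\alpha(G)\le p-1\le|A|,
\]
Lemma~\ref{lem:paths} gives an $(x',y')$-path of order $p-1$ in $G[A]$. Use it as the interior of the thread.

In both cases the interior lies in $A$. Hence $G_i$ is $s_{j,i}$-solid by Lemma~\ref{lem:thin}(ii), as required.

Let $G'$ be the graph that remains after all short threads have been embedded, and let $Q$ now be the set of images of all branch vertices. The graph $G'$ is $4T_j$-solid. By Fact~\ref{fact:solid}, $G'-Q$ is $T_j$-tough and $\delta(G')\ge3k$. Let $n_1,\ldots,n_m$ be the numbers of interior vertices of the long threads. Then
\[
\sum_{i=1}^m n_i=|V(G'-Q)|,\qquad n_i\ge\frac{n}{k_j}-1\ge\max\left\{3,\frac{n}{2k_j}\right\}.
\]
For the $i$th long thread, choose vertices $x_i,y_i\in V(G'-Q)$ adjacent to the images of its two ends. Since $\delta(G')\ge3k$, these $2m$ vertices can be chosen distinct.

By Theorem~\ref{thm:partition}, $V(G'-Q)$ has a partition $V_1,\ldots,V_m$ such that $|V_i|=n_i$, $x_i,y_i\in V_i$, and $G[V_i]$ is $t_0$-tough. Lemma~\ref{lem:paths} gives a Hamiltonian $(x_i,y_i)$-path of each $G[V_i]$. Using these paths as the interiors of the long threads completes the embedding of $H$.
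\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
We may assume that $G$ is not complete. Take $t$ so large that Theorem~\ref{thm:main} holds with $3k$ in place of $k$ and that $3c_0k\alpha(G)<\floor{n/k}-1$. This is possible because $n\ge t$ and $\alpha(G)\le n/(t+1)$. Each required subgraph is a subdivision of a graph with at most $3k$ vertices and at most $3k$ edges.

In~(1), let $R$ contain one end of each path. In~(2) and~(3), take $R=\varnothing$. In~(4), let $R$ correspond to the prescribed vertices, and make the $k$ paths, or the $k$ arcs of the cycle, as equal in length as possible.
\end{proof}

\begin{remark}
The condition on $R$ in Theorem~\ref{thm:main} is best possible up to a factor depending on $k$. Indeed, the $t$th power of a long cycle is $t$-tough, and its diameter is about half its independence number or more. Some condition on the cycles of $H$ is also necessary, since Alon~\cite{Alon} constructed graphs of arbitrarily large toughness and girth. We do not know whether girth $C_k\log n$ suffices. The constants obtained here are very large, and the argument does not lower the constant in Chv\'atal's conjecture itself.
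\end{remark}

\end{document}
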